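\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[ACC for sub-pairs and higher jumping numbers]{ACC for sub-pairs with real coefficients and for higher jumping numbers}
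\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On klt local complete intersections of dimension $d$, we show that the $N$-jet of the multiplier ideal just below given real exponents is determined by jets of bounded order of the defining ideals, and is constant on a range of exponents of uniform size. We deduce that the $k$-th jumping numbers satisfy the ACC for every $k$, and that lc thresholds of sub-pairs with DCC real coefficients satisfy the ACC when the negative part has bounded colength. The latter fails without the colength condition, even if the negative part is a fixed line in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Cc$ unless another one is named.

A basic local ingredient in the theory of effective birationality is Shokurov's conjecture on the ascending chain condition (ACC) for log canonical thresholds. De Fernex, Ein and Musta\c{t}\u{a} proved it for ideals on smooth varieties and on local complete intersections (lci) \cite{dFEM10}. Hacon, M\textsuperscript{c}Kernan and Xu proved the general case, in one induction with effective birationality for pairs of log general type:

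\begin{thm}[{\cite[Theorem 1.1]{HMX14}}]\label{thm: hmx}
Fix $d$. The thresholds $\lct(X,B;D)$ satisfy the ACC, where $(X,B)$ runs over the lc pairs of dimension $d$, $D$ is $\Rr$-Cartier, and the coefficients of $B$ and $D$ lie in a fixed set of positive numbers with the descending chain condition (DCC).
\end{thm}

Han and Liu \cite{HL20} found that on $\epsilon$-lc Fano type varieties, effective birationality (for finite coefficient sets) and the ACC for volumes persist for sub-pairs with real coefficients, with no restriction on their singularities. Their arguments rest on the boundedness of these varieties. We ask how much of the local Theorem \ref{thm: hmx}, where there is no bound on degrees, persists when negative coefficients or non-lc singularities are allowed. The obvious extension is false: if $B$ is minus a line in $\mathbb A^2$, then every rational number in $(\frac12,1]$ is the threshold of a reduced curve (Example \ref{ex: line}). However, the ACC holds when the negative part has bounded colength. We use the language of $\Rr$-ideals, and write $\fm$ for the maximal ideal of a germ.

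\begin{thm}\label{thm: acc subpair}
Let $d,N$ be positive integers, and let $\Gamma\subset\Rr$ and $\Gamma'\subset\Rr_{>0}$ be DCC sets. There is an ACC set $\Sigma$, depending only on $d,N,\Gamma,\Gamma'$, with the following property. Suppose that
\begin{enumerate}
\item $X\ni x$ is a klt lci germ of dimension $d$,
\item $\fb=\prod_j\fb_j^{b_j}$ is an $\Rr$-ideal with all $b_j\in\Gamma$, and $(X,\fb)$ is sub-lc,
\item $\fm^N\subset\prod_{b_j<0}\fb_j$, and
\item $\fa$ is a non-trivial $\Rr$-ideal with exponents in $\Gamma'$.
\end{enumerate}
Then $\lct(X,\fb;\fa)\in\Sigma$.
\end{thm}

Beyond the lc threshold, the singularities of $\fa$ are measured by the jumping numbers $c_1<c_2<\cdots$ of its multiplier ideals $\Jj(X,\fa^c)$ \cite{ELSV04}. These are exactly the thresholds $\lct(X,\fq^{-1};\fa)$ of sub-pairs, where $\fq$ runs over all non-zero ideals. Taken together they do not satisfy the ACC (Example \ref{ex: dense}). We show that the ACC, known for $c_1$, holds for each $c_k$.

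\begin{thm}\label{thm: acc jump}
Let $d,k$ be positive integers, $\theta\in(0,1)$, and $\Gamma\subset\Rr_{>0}$ a DCC set. Let $X\ni x$ run over the klt lci germs of dimension $d$, and $\fa$ over the non-trivial $\Rr$-ideals with exponents in $\Gamma$. Then
\begin{enumerate}
\item the jumping numbers $c$ of $\fa$ such that $\fa$ has no jumping number in $[(1-\theta)c,c)$ form an ACC set, and
\item the $k$-th jumping numbers of $\fa$ form an ACC set.
\end{enumerate}
\end{thm}

Here jumping numbers are counted without multiplicity, and the singularities need not be isolated. We also show that every limit of sets of jumping numbers of ideals is a locally finite union of closed intervals with rational left endpoints (Theorem \ref{thm: limit sets}).

\medskip

Both theorems come from a uniform finite determinacy theorem for the multiplier ideals themselves. Put $\Ll(X,\fa):=\Jj(X,\fa^{1-\epsilon})$, where $\epsilon>0$ is sufficiently small in terms of $X$ and $\fa$.

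\begin{thm}\label{thm: determinacy}
Let $d,N$ be positive integers and $b=(b_1,\dots,b_s)\in\Rr_{\geq0}^s$. There are a positive integer $M$ and a number $\delta\in(0,1)$, depending only on $d,N,b$, with the following property. For every klt lci germ $X\ni x$ of dimension $d$ and all non-zero ideals $\fa_1,\dots,\fa_s$ on it,
$$\Ll\Big(X,\prod_j(\fa_j+\fm^M)^{(1-\delta)b_j}\Big)+\fm^N=\Ll\Big(X,\prod_j\fa_j^{b_j}\Big)+\fm^N.$$
\end{thm}

The case $N=1$ only records whether a pair is lc, and gives back the ACC of \cite{dFEM10} on lci germs.

Real coefficients are usually handled by uniform rational polytopes. These exist in our setting as well (Corollary \ref{cor: uniform}), because of the next theorem.

\begin{thm}\label{thm: polytope}
Let $d,N,s$ be positive integers. For each $i\geq1$, let $X_i\ni x_i$ be a klt lci germ of dimension $d$, with an ideal $\fq_i\supset\fm^N$ and non-zero ideals $\fa_{i,1},\dots,\fa_{i,s}\subset\fm$. Put
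$$P_i:=\Big\{b\in\Rr^s_{\geq0}\ \Big|\ \Big(X_i,\fq_i^{-1}\prod_j\fa_{i,j}^{b_j}\Big)\text{ is sub-lc}\Big\}.$$
Then, along a subsequence, $P_i$ converges in the Hausdorff metric to a rational polytope $P$, and $P\subset P_i$ for every $i$.
\end{thm}

\begin{rem}
The proofs of Theorems \ref{thm: acc subpair}--\ref{thm: polytope} also apply to any one fixed klt germ, lci or not, with constants depending on the germ. We do not reach the generality of Theorem \ref{thm: hmx}. For the class of all klt germs of dimension $d$, Theorem \ref{thm: acc subpair} is false (Example \ref{ex: quotient}), and we do not know whether Theorem \ref{thm: acc jump} holds. The constants $M$ and $\delta$ are not effective.
\end{rem}

The thresholds $\lct(X,\fq^{-1};\fa)$ are the numbers $\lct^{\fq}(\fa)$ of Jonsson and Musta\c{t}\u{a} \cite{JM12}. Without a negative part, Theorem \ref{thm: polytope} is due to Libgober and Musta\c{t}\u{a} on smooth germs \cite{LM11}. For lc pairs in general, see \cite{HLQ21} for the ACC for polytopes and \cite{HLS19} for uniform rational polytopes. In positive characteristic, Sato \cite{Sat19} proved an ACC for $F$-jumping numbers with respect to an $\fm$-primary ideal on a fixed germ, which is close in spirit to Theorem \ref{thm: determinacy}. Minimal log discrepancies of bounded generalized sub-pairs are studied in \cite{CL26}.

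We use generic limits, a method of de Fernex--Musta\c{t}\u{a} \cite{dFM09} and Koll\'ar \cite{Kol08}, and the summation formula for multiplier ideals \cite{Mus02,Tak06,JM08}. The difficulty in this method is to compare an ideal with its truncations exactly, and not only up to a small error in the exponent. For lc thresholds this is done with the minimal model program in \cite{Kol08}, and with the connectedness theorem in \cite{dFEM10}. Our new step is Lemma \ref{lem: propagate}, which needs no log canonicity: if two consecutive truncations give the same multiplier ideals modulo $\fm^N$ after twisting by every power of $\fm$, then so does the untruncated ideal. As a result, $\Ll$ commutes with generic limits (Theorem \ref{thm: commute}).

\medskip

\noindent\textit{Structure of the paper}. Section 2 fixes notation and collects the tools. Section 3 computes the multiplier ideals of a generic limit and proves Theorem \ref{thm: determinacy}. Theorems \ref{thm: acc subpair} and \ref{thm: acc jump} are proved in Section 4. Section 5 contains the proof of Theorem \ref{thm: polytope} and results on accumulation points. Section 6 tests the hypotheses on examples.

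\section{Preliminaries}

\subsection{Sub-pairs and singularities}

A \emph{klt germ} $X\ni x$ is the spectrum of the local ring at a closed point of a positive-dimensional klt variety. In particular, $K_X$ is $\mathbb Q$-Cartier. In Sections 2.1, 2.2 and 3 we also allow the completion of such a ring, and any algebraically closed ground field of characteristic zero. Log resolutions exist in this generality \cite{Tem08}. Log resolutions, discrepancies and multiplier ideals are compatible with completion and with extension of the ground field; see \cite{dFM09,dFEM11}. We write $a(E,X)>0$ for the log discrepancy of a prime divisor $E$ over $X$.

\begin{defn}
An \emph{$\Rr$-ideal} is a formal product $\fa=\prod_j\fa_j^{b_j}$ of non-zero ideals with real exponents. We put $\ord_E\fa:=\sum_jb_j\ord_E\fa_j$. We call $\fa$ \emph{effective} if all $b_j\geq0$, and then \emph{non-trivial} if $b_j>0$ and $\fa_j\subset\fm$ for some $j$.

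The sub-pair $(X,\fb)$ is \emph{sub-lc} if $a(E,X)\geq\ord_E\fb$ for all $E$ over $X$. In this case, for a non-trivial effective $\fa$, $\lct(X,\fb;\fa)$ is the largest $t$ such that $(X,\fb\fa^t)$ is sub-lc.
\end{defn}

\begin{defn}
For an effective $\Rr$-ideal $\fa$, let
$$\Ll(\fa)=\Ll(X,\fa):=\{g\in\Oo_X\mid \ord_Eg+a(E,X)\geq\ord_E\fa\text{ for all }E\text{ over }X\}.$$
The multiplier ideal $\Jj(\fa)$ is defined by the strict inequalities.
\end{defn}

Thus $(X,\fq^{-1}\fa)$ is sub-lc if and only if $\fq\subset\Ll(\fa)$. If $\fq\supset\fm^N$, then Nakayama's lemma gives
\begin{equation}\label{eq: nakayama}
\fq\subset\Ll(\fa)\quad\Longleftrightarrow\quad\fq\subset\Ll(\fa)+\fm^{N+1}.
\end{equation}

For a tuple $\fa=(\fa_1,\dots,\fa_s)$ of ideals and $b\in\Rr^s_{\geq0}$, we write $\fa^b:=\prod_j\fa_j^{b_j}$ and $|b|:=\sum_jb_j$. Vectors are compared coordinatewise. Limits of ideals can be zero, so we allow $\fa_j=0$ in this notation: such a factor is omitted if $b_j=0$, and we put $\Ll(\fa^b):=0$ if $b_j>0$.

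\begin{lem}\label{lem: basic}
Let $\fa$ be a tuple of ideals on a klt germ $X$. Let $\pi\colon W\to X$ be a log resolution of its non-zero members. Let $\sum E_l$ be a reduced snc divisor containing the exceptional locus and the divisors of these ideals.
\begin{enumerate}
\item If no $\fa_j$ is zero, then $g\in\Ll(\fa^b)$ if and only if $\ord_{E_l}g+a(E_l,X)\geq\ord_{E_l}\fa^b$ for all $l$.
\item $\Ll(\fa^b)$ takes finitely many values when $b$ is bounded. For any ideal $\fq$, the set $\{b\mid\fq\subset\Ll(\fa^b)\}$ is a closed rational polyhedron.
\item $\Ll(\fa^b)=\Ll(\fa^{(1-\epsilon)b})$ for $0<\epsilon\ll1$. If no $\fa_j$ is zero, this ideal is $\Jj(\fa^{(1-\epsilon)b})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\neq0$, the inequalities in (1) say that the crepant pullback of $(X,(g)^{-1}\fa^b)$ to $W$ has boundary at most $\sum E_l$. Such a sub-pair is sub-lc. Parts (2) and (3) follow from (1), as each $\ord_{E_l}g$ is a non-negative integer and each $a(E_l,X)$ is a positive rational number.
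\end{proof}

We use \emph{local vanishing}: if an effective $\Rr$-ideal defines the $\Rr$-divisor $D$ on a log resolution $\pi\colon W\to X$, then $R^1\pi_*\Oo_W(\lceil K_{W/X}-D\rceil)=0$. After a small increase of the non-zero exponents to rational numbers, this is relative Kawamata--Viehweg vanishing. For complete germs it is proved in \cite{Mur25}.

\subsection{The summation formula}

The next lemma is a version for $\Ll$ of the formula in \cite{Mus02,Tak06,JM08}. We include the proof, which follows Musta\c{t}\u{a}'s method.

\begin{lem}\label{lem: sum}
Let $\fa,\fb$ be ideals and $\fc$ an effective $\Rr$-ideal on a klt germ, and let $c\geq0$. Then
$$\Ll(\fc\cdot(\fa+\fb)^c)=\sum_{0\leq t\leq c}\Ll(\fc\cdot\fa^{c-t}\fb^t).$$
\end{lem}

\begin{proof}
We may assume that $c>0$ and $\fa,\fb\neq0$. Take a log resolution $\pi\colon W\to X$ on which $\fc$, $\fa+\fb$, $\fa$ and $\fb$ define divisors $\Psi$, $C$, $C+F$ and $C+G$. Then $F$ and $G$ are effective and disjoint. For an effective $\Rr$-divisor $D$ on $W$, put
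$$L(D):=\Oo_W(\lceil K_{W/X}-(1-\epsilon)D\rceil),\qquad0<\epsilon\ll1.$$
Each coefficient of this round-up is a non-increasing, left-continuous step function of the corresponding coefficient of $D$.

Let $D_t:=\Psi+cC+(c-t)F+tG$. Choose $0=t_0<\dots<t_p=c$ such that $L(D_t)$ has a constant value $L'_j$ on $(t_{j-1},t_j)$, and put $L_j:=L(D_{t_j})$. Then $L'_j\subset L_{j-1}\cap L_j$. Consider the complex
$$0\to\bigoplus_{j=1}^pL'_j\to\bigoplus_{j=0}^pL_j\to L(\Psi+cC)\to0.$$
The first map sends $g\in L'_j$ to $(g,-g)\in L_{j-1}\oplus L_j$, and the second is the sum.

On $W\setminus G$ the divisor $D_t$ is non-increasing in $t$. Hence, on this open set, $L'_j=L_{j-1}$ for all $j$ and $L_p=L(\Psi+cC)$, so the complex is exact there. By symmetry it is exact on $W\setminus F$, and so on all of $W$. By local vanishing, $R^1\pi_*L'_j=0$. Thus the second map remains surjective after applying $\pi_*$, and Lemma \ref{lem: basic}(3) gives the inclusion $\subset$. The other inclusion is clear.
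\end{proof}

This implies a form of Skoda's theorem.

\begin{lem}\label{lem: skoda}
Let $\fc$ be an effective $\Rr$-ideal on a klt germ of dimension $n$. If $\lambda>n$, then $\Ll(\fc\fm^\lambda)\subset\fm\cdot\Ll(\fc\fm^{\lambda-1})$. In particular, $\Ll(\fm^{n+N})\subset\fm^N$ for every positive integer $N$.
\end{lem}

\begin{proof}
Let $(z_1,\dots,z_n)$ be a reduction of $\fm$. It has the same order as $\fm$ along every divisor. By Lemma \ref{lem: sum}, it suffices to consider $g\in\Ll(\fc\prod_j(z_j)^{\lambda_j})$ with $\sum\lambda_j=\lambda$. We may assume that $\lambda_1>1$. Along each component $E$ of $\{z_1=0\}$ we have $\ord_Eg+1>\ord_Ez_1$. So $g/z_1$ is regular by normality, and it lies in $\Ll(\fc\fm^{\lambda-1})$ by definition.
\end{proof}

\subsection{Local complete intersections}

\begin{lem}\label{lem: embed}
Let $\mathcal C$ be either the class of klt lci germs of dimension $d$, or a single klt germ of dimension $d$. There are a klt germ $A\ni o$, with completed local ring $R$, and an integer $r\geq0$, with the following property. For each $X\ni x$ in $\mathcal C$, we can write $\widehat\Oo_{X,x}=R/I$ so that
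$$\Ll(X,\fa^b)\cdot\widehat\Oo_{X,x}=(\Ll(I^r\tilde\fa^b)+I)/I$$
for all tuples $\fa$ of non-zero ideals on $X$ and all $b\geq0$. Here $\tilde\fa_j\subset R$ is the inverse image of $\fa_j\widehat\Oo_{X,x}$.
\end{lem}

\begin{proof}
For a single germ, take $A=X$, $I=0$ and $r=0$.

Let $X$ be a klt lci germ, embedded in a smooth germ $A$ with ideal $I$ and codimension $r\geq1$. Lift the $\fa_j$ to their inverse images $\tilde\fa_j$ on $A$. Let $E_0$ be the divisor given by blowing up the generic point of $X$. Then $a(E_0,A)=r\ord_{E_0}I$ and $\ord_{E_0}\tilde\fa_j=0$. Fix a log resolution of $I$ and $\tilde\fa$ on which $E_0$ appears. The adjoint ideal $\adj_X(A,\tilde\fa^b)$ consists of the functions $g$ such that
$$\ord_Eg+a(E,A)-r\ord_EI>\ord_E\tilde\fa^b$$
for all prime divisors $E\neq E_0$ on this resolution. For a normal lci subvariety of a smooth variety, Takagi's restriction theorem \cite[Theorem 3.1]{Tak10} states that
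$$\adj_X(A,\tilde\fa^b)\cdot\Oo_X=\Jj(X,\fa^b).$$
As $X$ is klt, the case $b=0$ shows that $a(E,A)>r\ord_EI$ for $E\neq E_0$. It follows that $\adj_X(A,\tilde\fa^{(1-\epsilon)b})=\Ll(A,I^r\tilde\fa^b)$ for $0<\epsilon\ll1$. Completing gives the formula.

It remains to choose $R$ and $r$ independently of $X$. If $X$ is singular and the embedding is minimal, then $I\subset\fm_A^2$. Since $(A,I^r)$ is lc, blowing up $x$ gives $d+r\geq2r$, so $r\leq d$. Hence every $X$ embeds in a smooth germ of dimension exactly $2d$. We take $r=d$ and $R=\Cc[[z_1,\dots,z_{2d}]]$.
\end{proof}

\subsection{Generic limits}

We use the construction by ultraproducts from \cite{dFM09}. Let $R$ be the completed local ring of a klt germ $A\ni o$. Fix a non-principal ultrafilter on the positive integers. We say that a statement holds for \emph{almost all} $i$ if it holds on a member of the ultrafilter.

Let $K\supset\Cc$ be the ultrapower of $\Cc$, which is an algebraically closed field. Let $R_\infty$ be the completed local ring of $A_K$ at $o$. Then $R_\infty/\fm^N$ is the ultrapower of the finite-dimensional algebra $R/\fm^N$.

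Let $\fa_i\subset R$ be a sequence of ideals. For each $N$, the ultraproduct of the $(\fa_i+\fm^N)/\fm^N$ is an ideal of $R_\infty/\fm^N$. These ideals form an inverse system with surjective maps. Its limit is the \emph{generic limit} $\fa_\infty=\lim\fa_i\subset R_\infty$. This operation commutes with finite sums, and for each $N$,
\begin{equation}\label{eq: los}
\fa_\infty\subset\fb_\infty+\fm^N\quad\Longleftrightarrow\quad\fa_i\subset\fb_i+\fm^N\text{ for almost all }i.
\end{equation}

\begin{lem}\label{lem: spread}
Fix positive integers $M,C,s$. Let $\fc_i$ be $s$-tuples of ideals of $R$, all containing $\fm^M$. Then $\lim\Ll(\fc_i^b)=\Ll(\fc_\infty^b)$ for every $b\in[0,C]^s$. Moreover, there is a finite partition of $[0,C]^s$ such that, for almost all $i$, the ideal $\Ll(\fc_i^b)$ depends only on the part containing $b$.
\end{lem}

\begin{proof}
Represent $A$ by an affine klt variety. The members of $\fc_\infty$ come from ideals on $A_K$ that are trivial away from $o$. Take a log resolution of these ideals. Spread out the ideals and the resolution over $T=\Spec S$, where $S\subset K$ is a finitely generated $\Cc$-algebra.

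Representatives of the generators of $S$ define points $t_i\in T(\Cc)$ for almost all $i$. Every dense open subset of $T$ contains $t_i$ for almost all $i$, and the family of ideals specializes to $\fc_i$ at $t_i$ for almost all $i$.

After shrinking $T$, all fibers are log resolutions with the same discrepancies and orders of vanishing. For $b\in[0,C]^s$, the ideals $\Ll$ are then pushforwards of finitely many line bundles, as in the proof of Lemma \ref{lem: sum}. This gives the partition. By generic flatness and base change, after shrinking $T$ again, these finitely many pushforwards restrict to the corresponding ideals on every fiber. This gives the equality.
\end{proof}

\section{Multiplier ideals of generic limits}

Our aim is to remove the assumption on $\fm^M$ from the first statement of Lemma \ref{lem: spread}. Theorem \ref{thm: determinacy} is proved at the end of the section.

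Let $\fa$ be an $s$-tuple of ideals on a klt germ $X$ of dimension $n$, and fix $b\in\Rr^s_{\geq0}$. For a positive integer $M$ and a real number $\lambda\geq0$, put
$$F(\lambda):=\Ll(\fa^b\fm^\lambda),\qquad F_M(\lambda):=\Ll\Big(\prod_j(\fa_j+\fm^M)^{b_j}\cdot\fm^\lambda\Big).$$
We have $F(\lambda)\subset F_{M+1}(\lambda)\subset F_M(\lambda)$. By Lemma \ref{lem: basic}(2), these ideals are non-increasing, left-continuous step functions of $\lambda$. By Lemma \ref{lem: skoda}, they lie in $\fm^N$ when $\lambda\geq n+N$. Applying Lemma \ref{lem: sum} to each factor gives
\begin{equation}\label{eq: sum}
F_M(\lambda)=\sum_{0\leq\beta\leq b}\Ll\big(\fa^{b-\beta}\fm^{\lambda+M|\beta|}\big).
\end{equation}

\begin{lem}\label{lem: stabilize}
For each $N$ there is an $M$, depending on $X,\fa,b$ and $N$, such that $F_M(\lambda)\subset F(\lambda)+\fm^N$ for all $\lambda\geq0$.
\end{lem}

\begin{proof}
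We may assume that all $b_j>0$. If some $\fa_j=0$, then any $M$ with $Mb_j\geq n+N$ works. Otherwise, take a log resolution of $\fa$ and $\fm$, with divisors $E_l$ as in Lemma \ref{lem: basic}. There is an $\eta>0$ such that, for every $l$, every integer $u$, and every $0\leq\beta\leq b$ with $|\beta|\leq\eta$,
\begin{equation}\label{eq: eta}
u+a(E_l,X)\geq\ord_{E_l}\fa^{b-\beta}\quad\Longrightarrow\quad u+a(E_l,X)\geq\ord_{E_l}\fa^b.
\end{equation}
Choose $M\geq(n+N)/\eta$ such that $M\geq\ord_{E_l}\fa_j$ for all $j,l$.

Let $g$ lie in the summand of \eqref{eq: sum} indexed by $\beta$. If $|\beta|>\eta$, then $g\in\fm^N$ by Lemma \ref{lem: skoda}. If $|\beta|\leq\eta$, we check that $g\in F(\lambda)$ using Lemma \ref{lem: basic}(1). When $\ord_{E_l}\fm=0$, the required inequality follows from \eqref{eq: eta}. When $\ord_{E_l}\fm\geq1$, it follows from $M|\beta|\ord_{E_l}\fm\geq\ord_{E_l}\fa^\beta$.
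\end{proof}

The conclusion of Lemma \ref{lem: stabilize} involves the untruncated ideals. The next lemma shows that it can be detected modulo $\fm^{M+1}$.

\begin{lem}\label{lem: propagate}
Suppose that $F_M(\lambda)\subset F_{M+1}(\lambda)+\fm^N$ for all $\lambda\geq0$. Then $F_M(\lambda)\subset F(\lambda)+\fm^N$ for all $\lambda\geq0$.
\end{lem}

\begin{proof}
Suppose not. The set of $\lambda$ for which the conclusion fails is bounded above by $n+N$. By left-continuity it has a largest element $\lambda_0$.

Consider the formula \eqref{eq: sum} for $F_{M+1}(\lambda_0)$. The summand with $\beta=0$ is $F(\lambda_0)$. For $\beta\neq0$, the summand is
$$\Ll\big(\fa^{b-\beta}\fm^{(\lambda_0+|\beta|)+M|\beta|}\big),$$
which is also a summand of $F_M(\lambda_0+|\beta|)$. By the maximality of $\lambda_0$,
$$F_M(\lambda_0+|\beta|)\subset F(\lambda_0+|\beta|)+\fm^N\subset F(\lambda_0)+\fm^N.$$
Hence $F_{M+1}(\lambda_0)\subset F(\lambda_0)+\fm^N$. The hypothesis now gives $F_M(\lambda_0)\subset F(\lambda_0)+\fm^N$, contrary to the choice of $\lambda_0$.
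\end{proof}

\begin{thm}\label{thm: commute}
Let $R$ be the completed local ring of a klt germ. For any sequence $\fa_i$ of $s$-tuples of ideals of $R$ and any $b\in\Rr^s_{\geq0}$,
$$\lim\Ll(\fa_i^b)=\Ll(\fa_\infty^b).$$
\end{thm}

\begin{proof}
By Krull's intersection theorem, it suffices to prove the equality modulo $\fm^N$ for each $N$. Let $n=\dim R$. Write $F^i$ and $F^i_M$ for the families attached to $\fa_i$, including $i=\infty$. Choose $M$ for $\fa_\infty$ as in Lemma \ref{lem: stabilize}. Then
\begin{equation}\label{eq: limit}
F^\infty_M(\lambda)+\fm^N=F^\infty_{M+1}(\lambda)+\fm^N=F^\infty(\lambda)+\fm^N\quad\text{for all }\lambda\geq0.
\end{equation}

Apply Lemma \ref{lem: spread} to the tuples formed by $\fm$, the ideals $\fa_{i,j}+\fm^M$, and the ideals $\fa_{i,j}+\fm^{M+1}$. By its second statement, for almost all $i$ the inclusions
$$F^i_M(\lambda)\subset F^i_{M+1}(\lambda)+\fm^N,\qquad0\leq\lambda\leq n+N,$$
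need only be checked at finitely many values of $\lambda$, which do not depend on $i$. By its first statement, \eqref{eq: los} and \eqref{eq: limit}, all these inclusions hold for almost all $i$. For $\lambda>n+N$ the inclusion is automatic.

Lemma \ref{lem: propagate} now shows that $F^i(0)+\fm^N=F^i_M(0)+\fm^N$ for almost all $i$. By Lemma \ref{lem: spread} and \eqref{eq: limit},
\[
\lim F^i(0)+\fm^N=F^\infty_M(0)+\fm^N=F^\infty(0)+\fm^N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: determinacy}]
The inclusion $\supset$ always holds. If the theorem fails, then for each $i\geq2$ there are a germ $X_i$ and a tuple $\fa_i$ such that, with $\fc_{i,j}:=\fa_{i,j}+\fm^i$,
\begin{equation}\label{eq: fail}
\Ll(X_i,\fc_i^{(1-1/i)b})\not\subset\Ll(X_i,\fa_i^b)+\fm^N.
\end{equation}
Take $R$, $r$ and $I_i$ as in Lemma \ref{lem: embed}. The tuples $\tilde\fa_i$ and $\tilde\fc_i$ have the same generic limit $\tilde\fa_\infty$. By Lemma \ref{lem: basic}(3), there is an $\epsilon>0$ such that $\Ll(I_\infty^r\tilde\fa_\infty^{(1-\epsilon)b})=\Ll(I_\infty^r\tilde\fa_\infty^b)$. By Theorem \ref{thm: commute} and \eqref{eq: los},
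$$\Ll(I_i^r\tilde\fc_i^{(1-\epsilon)b})\subset\Ll(I_i^r\tilde\fa_i^b)+\fm^N$$
for almost all $i$. Reducing modulo $I_i$ for such an $i>1/\epsilon$ contradicts \eqref{eq: fail}.
\end{proof}

\section{Proofs of Theorem \ref{thm: acc subpair} and Theorem \ref{thm: acc jump}}

\begin{proof}[Proof of Theorem \ref{thm: acc subpair}]
Suppose that $t_i=\lct(X_i,\fb_i;\fa_i)$ is strictly increasing, for data as in the theorem. We may assume that $t_1>0$.

\medskip

\noindent\textbf{Step 1}. We first make the exponents positive and bound their number. Fix a positive integer $e>-\min\Gamma$, and put
$$\fq_i:=\prod_{b_{i,j}<0}\fb_{i,j}^e\supset\fm^{eN},\qquad\fb_i':=\fq_i\fb_i.$$
After collecting the exponents of each $\fb_{i,j}$, the $\Rr$-ideal $\fb'_i$ is effective, with exponents in the DCC set $\Gamma\cup(e+\Gamma)$. The sub-pair $(X_i,\fb_i\fa_i^t)$ is sub-lc if and only if $\fq_i\subset\Ll(\fb_i'\fa_i^t)$.

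Discard all unit ideals and all factors with exponent $0$. Since $\fq_i\not\subset\fm^{eN+1}$, Lemma \ref{lem: skoda} shows that the exponents of $\fb_i'\fa_i^{t_i}$ have sum less than $d+eN+1$. They also have a positive lower bound that is independent of $i$. So the number of factors, the exponents of $\fb'_i$ and $\fa_i$, and the numbers $t_i$ are all bounded. Along a subsequence, we may assume that $\fb'_i$ and $\fa_i$ each have a fixed number of factors, and that each exponent is non-decreasing in $i$.

\medskip

\noindent\textbf{Step 2}. We now pass to the limit of the exponents. Write $\fb_i'\fa_i^{t_i}=\fc_i^{u_i}$ for a tuple $\fc_i$ of ideals. Let $u:=\lim u_i$ and $t:=\lim t_i$. Let $\delta$ be given by Theorem \ref{thm: determinacy} for $d$, $eN+1$ and $u$. For $i\gg0$ we have $u_i\geq(1-\delta)u$, so
$$\fq_i\subset\Ll(\fc_i^{u_i})\subset\Ll(\fc_i^u)+\fm^{eN+1}.$$
By \eqref{eq: nakayama}, $\fq_i\subset\Ll(\fc_i^u)\subset\Ll(\fb_i'\fa_i^t)$. Thus $t_i\geq t$, which is impossible.
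\end{proof}

Recall that $c>0$ is a \emph{jumping number} of $\fa$ if $\Jj(\fa^c)\neq\Jj(\fa^{c-\epsilon})$ for all small $\epsilon>0$. Equivalently, $\Ll(\fa^c)\neq\Ll(\fa^t)$ for all $t>c$. For $0<u<c$, we have $\Ll(\fa^u)=\Ll(\fa^c)$ if and only if $[u,c)$ contains no jumping number.

The next lemma says that a jump which follows a gap is visible on jets of bounded order. The use of Skoda's theorem to obtain uniform Artin--Rees bounds goes back to \cite{ELSV04}.

\begin{lem}\label{lem: gap}
Let $\fa$ be an effective $\Rr$-ideal on a klt germ $X$ of dimension $d$, and let $\theta\in(0,1)$. Suppose that $c$ is a jumping number of $\fa$ and that $[(1-\theta)c,c)$ contains none. Then
$$\Ll(\fa^c)\not\subset\Ll(\fa^t)+\fm^N$$
for every $t>c$ and every integer $N>d/\theta$.
\end{lem}

\begin{proof}
Let $g\in\Ll(\fa^c)\cap\fm^N$. For every $E$, the number $\ord_Eg+a(E,X)$ is at least $c\ord_E\fa$ and at least $N\ord_E\fm$. Taking a convex combination and using Lemma \ref{lem: skoda}, we get
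$$g\in\Ll(\fa^{(1-\theta)c}\fm^{\theta N})\subset\fm\cdot\Ll(\fa^{(1-\theta)c})=\fm\cdot\Ll(\fa^c).$$
If the lemma failed for some $t$, we would have
$$\Ll(\fa^c)=\Ll(\fa^t)+(\Ll(\fa^c)\cap\fm^N)\subset\Ll(\fa^t)+\fm\cdot\Ll(\fa^c).$$
Then $\Ll(\fa^c)=\Ll(\fa^t)$ by Nakayama's lemma, so $c$ would not be a jumping number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: acc jump}(1)]
Suppose that $c_i$ is a strictly increasing sequence in this set. Say that $c_i$ comes from $\fa_i^{\gamma_i}$ on $X_i$, where $\fa_i$ is a tuple of non-zero proper ideals and $\gamma_i$ has entries in $\Gamma$. Fix an integer $N>d/\theta$.

By Lemma \ref{lem: gap}, $\Ll(\fa_i^{c_i\gamma_i})\not\subset\fm^N$. So $c_i|\gamma_i|<d+N$ by Lemma \ref{lem: skoda}. Along a subsequence, the tuples therefore have a fixed length, $\gamma_i$ is non-decreasing with a finite limit $\gamma$, and $c_i$ has a finite limit $c$. By Theorem \ref{thm: determinacy}, for $i\gg0$,
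$$\Ll(\fa_i^{c_i\gamma_i})\subset\Ll(\fa_i^{c\gamma})+\fm^N\subset\Ll(\fa_i^{c\gamma_i})+\fm^N.$$
Since $c>c_i$, this contradicts Lemma \ref{lem: gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: acc jump}(2)]
Let $c_{i,1}<\dots<c_{i,k}$ be the first $k$ jumping numbers of the $i$-th member of a sequence of such $\Rr$-ideals, and put $c_{i,0}:=0$. Suppose that $c_{i,k}$ is strictly increasing in $i$. Along a subsequence, each ratio $c_{i,j-1}/c_{i,j}$ converges. Let $j\leq k$ be the largest index for which the limit is less than $1$. It exists because $c_{i,0}=0$.

By (1), the numbers $c_{i,j}$ lie in an ACC set. So we may assume that they are non-increasing in $i$, with limit $c$. By the choice of $j$, we have $c_{i,k}/c_{i,j}\to1$, hence $c_{i,k}\to c$. But $c_{i,k}\geq c_{i,j}\geq c$, which is impossible for a strictly increasing sequence with limit $c$.
\end{proof}

\section{Rational polytopes and accumulation points}

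\begin{proof}[Proof of Theorem \ref{thm: polytope}]
Each $P_i$ is convex and contains $0$. By Lemma \ref{lem: skoda}, it lies in $\{|b|\leq d+N+1\}$. In the notation of Lemma \ref{lem: embed}, \eqref{eq: nakayama} shows that $b\in P_i$ if and only if
$$\tilde\fq_i\subset\Ll(I_i^r\tilde\fa_i^b)+I_i+\fm^{N+1}.$$
Define $P$ by the same condition with $i=\infty$. By Theorem \ref{thm: commute} and \eqref{eq: los},
\begin{equation}\label{eq: P}
b\in P\quad\Longleftrightarrow\quad b\in P_i\text{ for almost all }i.
\end{equation}
So $P$ is convex and bounded.

By Lemma \ref{lem: basic}(2), $\Ll(I_\infty^r\tilde\fa_\infty^b)$ takes finitely many values $\mathfrak l$ on $P$. The set $P$ is the union of the corresponding rational polyhedra $\{b\mid\mathfrak l\subset\Ll(I_\infty^r\tilde\fa_\infty^b)\}$. Hence $P$ is a rational polytope. Applying \eqref{eq: P} to its vertices gives $P\subset P_i$ for almost all $i$.

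Fix $\epsilon>0$. Suppose that for almost all $i$ there is a point $b_i\in P_i$ at distance at least $\epsilon$ from $P$. Let $b$ be the limit of the $b_i$ along the ultrafilter, so that $b\notin P$. For each $\eta\in(0,1)$ we have $(1-\eta)b\leq b_i$ for almost all $i$. Then $(1-\eta)b\in P$ by \eqref{eq: P}. As $P$ is closed, $b\in P$, a contradiction. So for each $\epsilon$ and almost all $i$, $P_i$ contains $P$ and lies in its $\epsilon$-neighborhood. Letting $\epsilon\to0$, we obtain the subsequence.
\end{proof}

\begin{cor}\label{cor: uniform}
Let $d,N$ be positive integers and $b_0\in\Rr_{>0}^s$. Let $V$ be the smallest rational affine subspace containing $b_0$. There is a neighborhood $U$ of $b_0$ in $V$, depending only on $d,N,b_0$, with the following property. Let $X$ be a klt lci germ of dimension $d$, $\fq\supset\fm^N$ an ideal, and $\fa$ an $s$-tuple of non-zero proper ideals. If $(X,\fq^{-1}\fa^{b_0})$ is sub-lc, then $(X,\fq^{-1}\fa^b)$ is sub-lc for all $b\in U$.
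\end{cor}

\begin{proof}
Otherwise there are polytopes $P_i\ni b_0$ as in Theorem \ref{thm: polytope} and points $b_i\in V\setminus P_i$ converging to $b_0$. Along a subsequence, the $P_i$ have a rational limit $P\subset P_i$, and $b_0\in P$. Every rational hyperplane through $b_0$ contains $V$. So $P$ contains a neighborhood of $b_0$ in $V$, and $b_i\in P_i$ for $i\gg0$, a contradiction.
\end{proof}

For ordinary lc thresholds on smooth germs, the accumulation points were determined in \cite{dFM09,Kol08}. A negative part of bounded colength creates no new ones.

\begin{thm}\label{thm: accumulation}
Fix $d\geq2$ and $N\geq1$. Consider the thresholds $\lct(X,\fq^{-1};\fa)$, where $X$ is a smooth germ of dimension $d$, $\fq\supset\fm^N$ is an ideal, and $\fa$ is a non-zero proper ideal. Their positive accumulation points are exactly the lc thresholds of non-zero proper ideals on smooth germs of dimension $d-1$.
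\end{thm}

\begin{proof}
If $\fa$ is an ideal in $d-1$ variables and $z$ is a new variable, then $\lct(\fa+(z^m))=\lct(\fa)+\frac1m$. Taking $\fq=\Oo_X$ gives one inclusion.

Conversely, let $c_i=\lct(X_i,\fq_i^{-1};\fa_i)$ be distinct numbers converging to $c>0$. Run the proof of Theorem \ref{thm: polytope} with $R=\Cc[[z_1,\dots,z_d]]$, $I_i=0$ and $r=0$. It shows that $c_i\geq c$ for almost all $i$, that $\fa_\infty\neq0$, and that $c=\lct(\Spec R_\infty,\fq_\infty^{-1};\fa_\infty)$. Let $E$ be a divisor computing this threshold.

Suppose that $E$ lies over the closed point, and take $M\geq\ord_E\fa_\infty$. Then $\fq_\infty\not\subset\Ll((\fa_\infty+\fm^M)^t)$ for all $t\in(c,c+1]$. By Lemma \ref{lem: spread}, \eqref{eq: nakayama} and \eqref{eq: los}, the same statement holds for $\fq_i$ and $\fa_i$ for almost all $i$. So $c_i=c$ for almost all $i$, a contradiction.

Hence the center of $E$ is a non-maximal prime $\mathfrak p$, at which $\fq_\infty$ is trivial. Thus $c$ is the lc threshold of $\fa_\infty$ in the completion of $(R_\infty)_{\mathfrak p}$. This is a power series ring in at most $d-1$ variables over a field of characteristic zero. By \cite[Sections 2--3]{dFM09}, every such threshold is the lc threshold of an ideal at the origin of $\mathbb A^{d-1}_{\Cc}$.
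\end{proof}

We say that closed sets $J_i\subset[0,\infty)$ \emph{converge} to a closed set $J$ if $\operatorname{dist}(t,J_i)\to\operatorname{dist}(t,J)$ for every $t$. Every sequence of closed sets containing $0$ has a convergent subsequence.

\begin{thm}\label{thm: limit sets}
Let $\fa_i$ be non-zero proper ideals on klt lci germs $X_i$ of dimension $d$. Let $J_i$ consist of $0$ and the jumping numbers of $\fa_i$. If $J_i$ converges to $J$, then $J$ is a locally finite union of closed intervals, possibly single points, with rational left endpoints.
\end{thm}

\begin{proof}
Use the notation of Lemma \ref{lem: embed}. Let $\Delta$ be the set of $t>0$ at which $\Ll(I_\infty^r\tilde\fa_\infty^t)$ is not locally constant. By Lemma \ref{lem: basic}(2), $\Delta$ consists of rational numbers and meets each bounded interval in a finite set. So it suffices to show that $c\in\Delta$ for every bounded connected component $(u,c)$ of $[0,\infty)\setminus J$.

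Take any $t\in(u,c)$ and $t'>c$. For $i\gg0$, let $c_i$ be the least jumping number of $\fa_i$ that is at least $t$. Then $c_i\to c$. By Lemma \ref{lem: gap}, there is an $N$ such that, for $i\gg0$,
$$\Ll(X_i,\fa_i^t)=\Ll(X_i,\fa_i^{c_i})\not\subset\Ll(X_i,\fa_i^{t'})+\fm^N.$$
By Lemma \ref{lem: embed}, Theorem \ref{thm: commute} and \eqref{eq: los}, we get $\Ll(I_\infty^r\tilde\fa_\infty^t)\neq\Ll(I_\infty^r\tilde\fa_\infty^{t'})$. Since $t$ and $t'$ can be arbitrarily close to $c$, we have $c\in\Delta$.
\end{proof}

\section{Examples}

The computations below use Howald's formula \cite{How01}. On a smooth surface germ with coordinates $x,y$, it says that $\Ll((x^p,y^q)^c)$ is generated by the monomials $x^uy^v$ with
\begin{equation}\label{eq: howald}
\frac{u+1}{p}+\frac{v+1}{q}\geq c.
\end{equation}

\subsection{Necessity of the bound on the negative part}

Condition (3) of Theorem \ref{thm: acc subpair} cannot be replaced by a bound on multiplicity, even for a fixed smooth negative divisor.

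\begin{ex}\label{ex: line}
Let $X=(\mathbb A^2\ni0)$ and $Q=\{y=0\}$. For integers $1\leq p<q$, put $w:=y-x^p$ and $\fa:=(x^q,w)$. In the coordinates $x,w$ we have $y=w+x^p$. By \eqref{eq: howald},
$$\lct(X,(y)^{-1};\fa)=1+\frac{p+1}{q}.$$
Let $D:=\{w^2=x^{2q}\}$. The minimal toric log resolution of $\fa$ also resolves $D$, and shows that $\Ll((w^2-x^{2q})^c)=\Ll(\fa^{2c})$ for $c\leq1$. Hence
$$\lct(X,-Q;D)=\frac12+\frac{p+1}{2q}.$$
Every rational number in $(\frac12,1]$ has this form.
\end{ex}

\subsection{Necessity of the singularity assumption}

Theorem \ref{thm: acc subpair} does not extend to the class of all klt surface germs.

\begin{ex}\label{ex: quotient}
Let $X$ be the quotient singularity $\frac1r(1,1)$. For $0\leq j\leq r$, consider the ideals $\fa:=(x^r,y^{2r})$ and $\fq:=(x^jy^{r-j})+\fm^2$ of $\Oo_X$. The map $\mathbb A^2\to X$ is \'etale in codimension one, so we may compute thresholds on $\mathbb A^2$. By \eqref{eq: howald},
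$$\lct(X,\fq^{-1};\fa)=\frac{r+j+3}{2r}.$$
The closure of this set of numbers contains $[\frac12,1]$, although $\fq\supset\fm^2$.
\end{ex}

\subsection{Necessity of the gap}

Theorem \ref{thm: acc jump} needs either a fixed $\theta$ or a fixed $k$.

\begin{ex}\label{ex: dense}
By \eqref{eq: howald}, the jumping numbers of $(x,y^q)$ are $1+\frac kq$ for $k\geq1$. Their union over all $q$ is dense in $[1,\infty)$. As $q\to\infty$, the limit in Theorem \ref{thm: limit sets} is $\{0\}\cup[1,\infty)$, so intervals of positive length do occur.
\end{ex}

\subsection{The form of Theorem \ref{thm: determinacy}}

One can neither use $\Jj$ in place of $\Ll$ nor omit $\fm^N$.

\begin{ex}
Let $\fa=(x)$ on $\mathbb A^2\ni0$. For every $M$, the ideal $\fa+\fm^M=(x,y^M)$ has trivial multiplier ideal, while $\Jj(\fa)=(x)$. Moreover, $y^{M-1}$ lies in $\Ll((\fa+\fm^M)^2)$, but not in $\Ll(\fa^2)=(x)$.
\end{ex}

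\end{document}
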